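\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\mm}{\mathbin{\mathfrak{m}}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Ap}{\mathcal{A}_+}
\newcommand{\Bp}{\mathcal{B}_+}
\newcommand{\App}{\mathcal{A}_+^{-1}}
\newcommand{\Bpp}{\mathcal{B}_+^{-1}}
\newcommand{\pk}{\operatorname{pk}}
\newcommand{\PKat}{\operatorname{PKat}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Preservers of the norm of Kubo-Ando means]{Preservers of the norm of Kubo-Ando means on positive cones and positive spheres of arbitrary $C^*$-algebras}
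\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mm$ be a Kubo-Ando mean, symmetric or not, other than the two coordinate projections. We prove that a surjective map $\phi$ between the positive cones of arbitrary $C^*$-algebras satisfies $\|\phi(A)\mm\phi(B)\|=\|A\mm B\|$ if and only if it extends to a Jordan $*$-isomorphism. The same holds for positive unit spheres and, in the unital case, for positive definite cones and spheres. This solves the problem of Dong, Li, Moln\'ar and Wong on the harmonic mean. It also solves Moln\'ar's problem on symmetric means, which had been settled for $AW^*$-algebras.

For unital algebras it is enough that $\phi$ maps a dense subset of the cone, or of the sphere, onto such a subset. An example shows that this last statement fails without a unit.
\end{abstract}
\maketitle

\section{Introduction}

By a classical theorem of Kadison \cite{Kad}, the positive surjective linear isometries between $C^*$-algebras are the Jordan $*$-isomorphisms, that is, the linear bijections $J$ with $J(A^*)=J(A)^*$ and $J(A^2)=J(A)^2$. One may ask how much of the linear and metric structure is really needed to single out these maps. Here we retain just one number for each pair of positive elements, the norm of their mean.

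The \textit{Kubo-Ando means} \cite{KA} correspond to the continuous operator monotone functions $f:[0,\infty)\to[0,\infty)$ with $f(1)=1$. For positive Hilbert space operators $A,B$ with $A$ invertible,
\begin{equation}\label{E:def}
A\mm B=A^{1/2}f(A^{-1/2}BA^{-1/2})A^{1/2}.
\end{equation}
In general, $A\mm B$ is the strong limit of $(A+\epsilon I)\mm(B+\epsilon I)$ as $\epsilon\downarrow0$. The functions $(1+t)/2$, $\sqrt t$ and $2t/(1+t)$ give the arithmetic, geometric and harmonic means. We call $\mm$ \textit{nontrivial} if it is neither $A\mm B=A$ nor $A\mm B=B$, and \textit{symmetric} if $A\mm B=B\mm A$.

For a nonzero $C^*$-algebra $\A$, let $\Ap$ be its positive cone and $\A_{+,1}$ the set of positive elements of norm one. If $\A$ is unital, $\App$ and $\A_{+,1}^{-1}$ denote the sets of invertible elements in these two sets. A map $\phi$ \textit{preserves the norm of} $\mm$ if
\begin{equation}\label{E:pres}
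\|\phi(A)\mm\phi(B)\|=\|A\mm B\|
\end{equation}
for all $A,B$ in its domain.

\begin{problem}\label{P:main}
Let $\mm$ be a nontrivial Kubo-Ando mean and let $\A,\B$ be unital $C^*$-algebras. Does every surjective map $\phi:\App\to\Bpp$ preserving the norm of $\mm$ extend to a Jordan $*$-isomorphism?
\end{problem}

The answer is affirmative for weighted geometric means by Chabbabi, Mbekhta and Moln\'ar \cite{CMM}, and for the arithmetic mean by Dong, Li, Moln\'ar and Wong \cite[Theorem 1.2]{DLMW}. The latter authors also settled the harmonic mean for $AW^*$-algebras and for commutative algebras, and left it open in general. For symmetric means the problem was posed by Moln\'ar \cite{M21}; see also \cite[Problem 1]{CH2}. Chetcuti and Healey \cite{CH1,CH2} solved it for $AW^*$-algebras. Hatori and Oi \cite{HO} recently treated the arithmetic mean on the positive cones of nonunital algebras. Related results for standard operator algebras and for Hilbert space effects are in \cite{MS} and \cite{GN}.

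We want to allow noninvertible elements as well. Their mean need not belong to $\A$, and its norm can depend on the representation. We therefore use the intrinsic definition
\begin{equation}\label{E:norm}
\|A\mm B\|=\lim_{\epsilon\downarrow0}\|(A+\epsilon I)\mm(B+\epsilon I)\|,\quad A,B\in\Ap,
\end{equation}
where a unit is adjoined if necessary. This is the norm of the mean formed in $\A^{**}$ (see Lemma \ref{L:dini}). It is the usual norm whenever $A$ or $B$ is invertible.

Our main result answers Problem \ref{P:main} for all means and all algebras. It also shows that neither a unit nor the whole cone is needed.

\begin{theorem}\label{T:main}
Let $\mm$ be a nontrivial Kubo-Ando mean and let $\A,\B$ be $C^*$-algebras. Let $\phi$ be a surjective map of one of the following kinds:
\begin{enumerate}[(a)]
\item $\phi:\Ap\to\Bp$;
\item $\phi:\A_{+,1}\to\B_{+,1}$;
\item $\phi:\App\to\Bpp$, where $\A,\B$ are unital;
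\item $\phi:\A_{+,1}^{-1}\to\B_{+,1}^{-1}$, where $\A,\B$ are unital.
\end{enumerate}
Then $\phi$ preserves the norm of $\mm$ if and only if it extends to a Jordan $*$-isomorphism from $\A$ onto $\B$.
\end{theorem}

The two trivial means have to be excluded, since for them \eqref{E:pres} says only that $\|\phi(A)\|=\|A\|$. Cases (b) and (d) are noncommutative counterparts of the surjective case of \cite[Corollary 1.6]{DLMW}, with pairs in place of all finite collections. For the arithmetic mean, case (b) is close to Tingley's problem for positive spheres and may overlap with recent work on it; see \cite{PS} and the preprint arXiv:2610.32029 cited there.

Some assumption on the range is indispensable. Write $\ell(A)$ for the least point of the spectrum of $A$.

\begin{example}
Let $\A\neq\mathbb C$ be unital, and define $\phi:\App\to(\A\oplus\mathbb C)_+^{-1}$ by $\phi(A)=A\oplus\ell(A)$. Since $(\ell(A)\mm\ell(B))I\le A\mm B$, this map preserves the norm of every mean. It is not additive, as one sees by taking a nonscalar $A$ and $B=2\|A\|I-A$.
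\end{example}

For unital algebras, however, a dense range suffices, and even the domain need only be dense.

\begin{theorem}\label{T:dense}
Let $\mm$ be a nontrivial Kubo-Ando mean and let $\A,\B$ be unital $C^*$-algebras. Let $D(\A),D(\B)$ be norm dense subsets of $\Ap,\Bp$, respectively, or of $\A_{+,1},\B_{+,1}$, respectively. Then every surjective map $\phi:D(\A)\to D(\B)$ preserving the norm of $\mm$ extends to a Jordan $*$-isomorphism from $\A$ onto $\B$.

This remains true if, in place of \eqref{E:norm}, the means are formed in arbitrary faithful unital representations of $\A$ and $\B$.
\end{theorem}

Example \ref{Ex:compact} shows that Theorem \ref{T:dense} is false for the algebra of compact operators.

The proofs in \cite{CMM,CH2,HO} and in \cite[Section 2]{DLMW} begin by showing that $\phi$ is an order isomorphism. We take another route. In Section \ref{S:2} we carry the peak set method, used for function algebras in \cite[Section 3]{DLMW}, over to pure states. This gives a bijection of pure states which turns out to preserve transition probabilities. Wigner's theorem then yields a Jordan $*$-isomorphism between the atomic parts of the biduals, in the spirit of Shultz \cite{Sh}. The main analytic step, Proposition \ref{P:key}, shows that this isomorphism agrees with $\phi$. Theorem \ref{T:dense} is proved in Section \ref{S:3}.

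\section{Surjective maps preserving the norm of a Kubo-Ando mean}\label{S:2}

From now on $\mm$ is a fixed nontrivial mean with representing function $f$. We use the following facts from \cite{KA}. The mean is increasing in each variable and strongly continuous along decreasing sequences. It satisfies $A\mm A=A$ and $(tA)\mm(tB)=t(A\mm B)$ for $t>0$. The reversed operation $(A,B)\mapsto B\mm A$ is the mean represented by $f^\circ(t)=tf(1/t)$. The function $f$ is concave, and analytic on $(0,\infty)$.

Put
\[
\alpha=f(0),\qquad \beta=f^\circ(0)=\lim_{t\to\infty}f(t)/t,\qquad g(t)=f(t)-\beta t.
\]
Reversing the mean interchanges $\alpha$ and $\beta$ and does not affect \eqref{E:pres}. So we assume throughout that
\[
\beta\le\alpha .
\]

A concave nondecreasing analytic function on $(0,\infty)$ is either constant or has positive derivative everywhere. Applying this to $f$ and $f^\circ$, we see that $f$ is strictly increasing and that $w=f'(1)=1-(f^\circ)'(1)$ lies in $(0,1)$. Since $f(t)\le 1-w+wt$, we have
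\begin{equation}\label{E:am}
A\mm B\le(1-w)A+wB .
\end{equation}
Likewise, either $g$ is the positive constant $1-\beta$, or $g'>0$ on $(0,\infty)$. In both cases $g\ge\alpha$, and $g(t)>0$ for $t>0$.

\subsection{Means with a rank one projection}

Let $A\ge0$ act on a Hilbert space $H$. Denote by $\mu_{A,\xi}$ its spectral measure at a vector $\xi$. If $\|\xi\|=1$, let $P_\xi$ be the projection onto $\mathbb C\xi$, and put
\[
\lambda(A,P_\xi)=\Big(\int t^{-1}\,d\mu_{A,\xi}(t)\Big)^{-1}
=\lim_{\epsilon\downarrow0}\ip{(A+\epsilon I)^{-1}\xi}{\xi}^{-1}\in[0,\|A\|],
\]
with $1/0=\infty$ and $1/\infty=0$. This is the \textit{strength} of Busch and Gudder \cite{BG}. It is increasing in $A$, and $\lambda(A+\epsilon I,P_\xi)\to\lambda(A,P_\xi)$ as $\epsilon\downarrow0$.

The next lemma is essentially known; see \cite{M11} for (a) with $\beta=0$, and \cite{BG} for (b).

\begin{lemma}\label{L:rank1}
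Let $A,B\in B(H)_+$.
\begin{enumerate}[(a)]
\item For every rank one projection $P$ we have $P\mm A=\beta A+g(\lambda(A,P))P$.
\item If $\lambda(A,P)=\lambda(B,P)$ for all rank one projections $P$, then $A=B$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose first that $A$ is invertible, and write $\lambda=\lambda(A,P)$. Then $E=\lambda A^{-1/2}PA^{-1/2}$ is a projection. Hence $\lambda P\le A$, and
\begin{align*}
P\mm A=A^{1/2}f^\circ(\lambda^{-1}E)A^{1/2}
&=\beta A+(f^\circ(1/\lambda)-\beta)\lambda P\\
&=\beta A+g(\lambda)P.
\end{align*}
Both conclusions pass to arbitrary $A\ge0$ by approximation with $A+\epsilon I$. This proves (a).

If $A\eta\ne0$ and $P$ is the projection onto $\mathbb CA\eta$, then $\lambda(A,P)=\|A\eta\|^2/\ip{A\eta}{\eta}$. Together with $\lambda(A,P)P\le A$, this gives
$\ip{A\eta}{\eta}=\sup_P\lambda(A,P)\ip{P\eta}{\eta}$ for all $\eta\in H$, and (b) follows.
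\end{proof}

When $\beta>0$, the number $\|P\mm A\|$ depends on $A$ in a complicated way. We show that it still determines $A$, by recovering a quadratic form from its behaviour near its supremum.

\begin{proposition}\label{P:key}
Let $A,B$ be positive contractions in $\M=\prod_iB(H_i)$. If $\|P\mm A\|=\|P\mm B\|$ for every minimal projection $P$ of $\M$, then $A=B$.
\end{proposition}

\begin{proof}
Let $P\in B(H_i)$. By Lemma \ref{L:rank1}(a), the $i$-th component of $P\mm A$ has norm at least $\alpha$, while the other components have norm at most $\beta\le\alpha$. So we may assume that $\M=B(H)$. If $\beta=0$, then $\|P\mm A\|=f(\lambda(A,P))$, and Lemma \ref{L:rank1}(b) finishes the proof. Assume that $\beta>0$.

For a unit vector $\xi$ and $C\in\{A,B\}$ we have
\begin{equation}\label{E:two}
\beta\ip{C\xi}{\xi}+g(\lambda(C,P_\xi))\le\|P_\xi\mm C\|\le f(\|C\|).
\end{equation}
Taking $\xi$ in the spectral subspace of $C$ for $[\|C\|-\epsilon,\|C\|]$, we get $\sup_\xi\|P_\xi\mm C\|=f(\|C\|)$. Thus $A$ and $B$ have the same norm $r$, and we may assume that $r>0$. Put
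\[
\gamma=g(r)>0,\qquad N=f(r)=\gamma+\beta r,\qquad\kappa=r^2g'(r)\ge0 .
\]
For $0\le t\le r$ define
\[
k(t)=\gamma-\frac{\gamma^2}{N-\beta t}=\frac{\gamma\beta(r-t)}{\gamma+\beta(r-t)},\qquad
h(t)=k(t)+\kappa\Big(\frac1t-\frac1r\Big).
\]
Here and below, a term with the factor $\kappa$ is omitted if $\kappa=0$, that is, if $g$ is constant. The function $h:[0,r]\to[0,\infty]$ is continuous and strictly decreasing, with $h(r)=0$. Set
\[
\Gamma_C(\xi)=\int h\,d\mu_{C,\xi}\in[0,\infty],\quad\xi\in H.
\]
Then $\Gamma_C^{1/2}$ is absolutely homogeneous and satisfies the triangle inequality.

\smallskip
\noindent\textit{Claim.} Let $(\xi_n)$ be a sequence of unit vectors, and let $d_n=N-\|P_{\xi_n}\mm C\|$. Then $d_n\to0$ if and only if $\Gamma_C(\xi_n)\to0$. In this case $d_n=(1+o(1))\Gamma_C(\xi_n)$.
\smallskip

Write $\lambda_n=\lambda(C,P_{\xi_n})$. Then $\Gamma_C(\xi_n)=u_n+v_n$, where
\[
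u_n=\kappa\Big(\frac1{\lambda_n}-\frac1r\Big)\ge0,\qquad v_n=\ip{k(C)\xi_n}{\xi_n}\ge0.
\]
Since $k(t)\ge\gamma\beta(r-t)/N$, the condition $v_n\to0$ implies $\ip{(rI-C)\xi_n}{\xi_n}\to0$, and hence $\|(rI-C)\xi_n\|\to0$. The condition $u_n\to0$ implies $g(\lambda_n)\to\gamma$. So, by \eqref{E:two}, $\Gamma_C(\xi_n)\to0$ implies $d_n\to0$.

Conversely, let $d_n\to0$. For large $n$, the number $N_n=N-d_n$ exceeds $\|\beta C\|$ and belongs to the spectrum of $\beta C+g(\lambda_n)P_{\xi_n}$. Hence $1$ is in the spectrum of the rank one operator $g(\lambda_n)(N_nI-\beta C)^{-1}P_{\xi_n}$, that is,
\[
\frac1{g(\lambda_n)}=\ip{(N_nI-\beta C)^{-1}\xi_n}{\xi_n}.
\]
We also have $\gamma^2\ip{(NI-\beta C)^{-1}\xi_n}{\xi_n}=\gamma-v_n$. The resolvent identity now gives
\begin{equation}\label{E:res}
\Big(\frac{\gamma^2}{g(\lambda_n)}-\gamma\Big)+v_n=c_nd_n,
\end{equation}
where $c_n=\gamma^2\ip{(N_nI-\beta C)^{-1}(NI-\beta C)^{-1}\xi_n}{\xi_n}$ is bounded.

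Both summands on the left of \eqref{E:res} are nonnegative, so both tend to zero. From $v_n\to0$ we get $\|(rI-C)\xi_n\|\to0$, and therefore $c_n\to1$. If $g$ is constant, the first summand and $u_n$ both vanish. Otherwise $g$ is strictly increasing, so $\lambda_n\to r$. The derivative of $s\mapsto\gamma^2/g(1/s)$ at $s=1/r$ is $\kappa>0$, so the first summand equals $(1+o(1))u_n$. The claim follows.

\smallskip
By hypothesis, the numbers $d_n$ are the same for $A$ and $B$. Fix $\theta>1$. By the claim and by homogeneity, there is $\delta>0$ such that
\begin{equation}\label{E:local}
\Gamma_A(\zeta)<\delta\|\zeta\|^2\quad\Longrightarrow\quad\Gamma_B(\zeta)\le\theta\,\Gamma_A(\zeta).
\end{equation}
Choose unit vectors $\xi_n$ in the spectral subspaces of $A$ for $[r-1/n,r]$. Then $\Gamma_A(\xi_n)\to0$, and so $\Gamma_B(\xi_n)\to0$.

Let $\eta\in H$ satisfy $\Gamma_A(\eta)<\infty$. Fix $s>\|\eta\|$ with $\Gamma_A(\eta)<\delta(s-\|\eta\|)^2$, and put $\zeta_n=\eta+s\xi_n$. Then $\Gamma_A(\zeta_n)\to\Gamma_A(\eta)$ and $\|\zeta_n\|\ge s-\|\eta\|$. Thus \eqref{E:local} applies for large $n$, and
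\[
\Gamma_B(\eta)^{1/2}\le\Gamma_B(\zeta_n)^{1/2}+s\Gamma_B(\xi_n)^{1/2}
\le(\theta\,\Gamma_A(\zeta_n))^{1/2}+s\Gamma_B(\xi_n)^{1/2}.
\]
Letting $n\to\infty$ and then $\theta\downarrow1$, we obtain $\Gamma_B\le\Gamma_A$. By symmetry, $\Gamma_A=\Gamma_B$.

Finally, $\chi=1/(1+h)$ is continuous and strictly increasing on $[0,r]$. For unit vectors $\xi$ we have $\lambda(\chi(C),P_\xi)^{-1}=1+\Gamma_C(\xi)$. Lemma \ref{L:rank1}(b) gives $\chi(A)=\chi(B)$, and hence $A=B$.
\end{proof}

\subsection{Peak sets in the atomic representation}

Choose one irreducible representation of $\A$, on a space $H_i$, from each equivalence class. Their direct sum is faithful, and we regard $\A$ as a subalgebra of $\M=\prod_iB(H_i)$, whose identity is $I$. Let $\PP(\A)$ be the set of minimal projections of $\M$. The pure states of $\A$ are exactly the vector states given by the unit vectors $\xi$ with $P_\xi\in\PP(\A)$.

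We use Kadison's transitivity theorem in the following form. If $V\in\M$ is a finite rank projection and $T\in V\M V$ is a positive contraction, then $AV=T$ for some positive contraction $A\in\A$. Indeed, \cite[2.8.3]{Dix} gives a self-adjoint solution, which can be truncated by functional calculus.

\begin{lemma}\label{L:dini}
Let $(X_\mu)$ and $(Y_\nu)$ be decreasing nets in $\Ap$ with strong limits $X,Y\in\M$. Then the mean $X\mm Y$ formed in $\M$ satisfies
\[
\|X\mm Y\|=\inf_{\mu,\,\nu,\,\epsilon>0}\|(X_\mu+\epsilon I)\mm(Y_\nu+\epsilon I)\|.
\]
\end{lemma}

\begin{proof}
The elements $Z_{\mu,\nu,\epsilon}=(X_\mu+\epsilon I)\mm(Y_\nu+\epsilon I)$ form a decreasing net in $\A+\mathbb CI$. For fixed $\epsilon$ they converge strongly to $(X+\epsilon I)\mm(Y+\epsilon I)$, because products and continuous functional calculus are strongly continuous on bounded sets. So the infimum of the net is $X\mm Y$. Let $c$ be the infimum of the norms. We have $\|X\mm Y\|\le c$, and we may assume that $c>0$.

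The function $u(\omega)=\inf\omega(Z_{\mu,\nu,\epsilon})$ is affine and upper semicontinuous on the state space of $\A+\mathbb CI$. The sets $\{\omega:\omega(Z_{\mu,\nu,\epsilon})\ge c\}$ are nonempty, compact and decreasing, so $\max u\ge c$. By Bauer's maximum principle, $u(\omega)\ge c$ for some pure state $\omega$.

If $\omega$ vanished on $\A$, it would be a character with $\omega(Z_{\mu,\nu,\epsilon})=\epsilon$, and $u(\omega)$ would be zero. Hence $\omega$ is given by a unit vector $\xi$ in some $H_i$. Therefore $\ip{(X\mm Y)\xi}{\xi}=u(\omega)\ge c$.
\end{proof}

Taking constant nets, we see that \eqref{E:norm} is the norm of the mean formed in $\M$. The norm of the mean formed in $\A^{**}$ lies between these two numbers, so it equals them. In the rest of this section all means are formed in $\M$, or in the corresponding algebra $\N$ for $\B$.

The \textit{peak set} of a positive contraction $A\in\A$ is
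\[
\pk(A)=\{P\in\PP(\A):P\le A\}=\{P_\xi\in\PP(\A):A\xi=\xi\}.
\]
It is nonempty exactly when $\|A\|=1$, since the norm of a positive element is attained at a pure state. The peak set of a convex combination with positive coefficients is the intersection of the peak sets of its terms.

Call a set $F(\A)$ of positive contractions in $\A$ \textit{rich} if, for every $A\in\A_{+,1}$ and $0<\epsilon<1$, there is $X\in F(\A)$ with
\begin{equation}\label{E:rich}
A\le X\le A+\epsilon(I-A).
\end{equation}
Note that \eqref{E:rich} implies $\pk(X)=\pk(A)$ and $X\le A+\epsilon I$. Any set of positive contractions containing $\A_{+,1}$ is rich. In the unital case, so is any set of positive contractions containing $\A_{+,1}^{-1}$. Given a rich set $F(\A)$, we write
\[
\PKat(P)=\{X\in F(\A):P\in\pk(X)\},\quad P\in\PP(\A).
\]

\begin{lemma}\label{L:inf}
Let $F(\A)$ be rich, let $P,Q\in\PP(\A)$, and let $A\in\Ap$. Then
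\begin{align*}
\|P\mm A\|&=\inf\{\|X\mm A\|:X\in\PKat(P)\},\\
\|P\mm Q\|&=\inf\{\|X\mm Y\|:X\in\PKat(P),\ Y\in\PKat(Q)\}.
\end{align*}
Moreover, $\PKat(P)\subset\PKat(Q)$ implies $P=Q$.
\end{lemma}

\begin{proof}
We use the excising net of Akemann, Anderson and Pedersen \cite{AAP}. The set $\Lambda=\{U\in\Ap:\|U\|<1,\ UP=0\}$ is the positive part of the open unit ball of a $C^*$-subalgebra, so it is upward directed. By transitivity, its supremum in $\M$ dominates every minimal projection orthogonal to $P$, and hence equals $I-P$. Again by transitivity, there is $E\in\A_{+,1}$ with $EP=P$. The elements
\[
E_U=E^{1/2}(I-U)E^{1/2},\quad U\in\Lambda,
\]
belong to $\A_{+,1}$ and decrease to $P$.

For all $U$ and $\epsilon$, richness gives $X\in\PKat(P)$ with $X\le E_U+\epsilon I$. On the other hand, every member of $\PKat(P)$ dominates $P$. Both formulas now follow from monotonicity and Lemma \ref{L:dini}. If $\PKat(P)\subset\PKat(Q)$, then $Q\le E_U+\epsilon I$ for all $U$ and $\epsilon$, and so $Q=P$.
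\end{proof}

\begin{lemma}\label{L:peak}
Let $F(\A)$ be rich, and let $A,B\in\A$ be positive contractions.
\begin{enumerate}[(a)]
\item $\|A\mm B\|=1$ if and only if $\pk(A)\cap\pk(B)\ne\emptyset$.
\item $\pk(A)\subset\pk(B)$ if and only if every $X\in F(\A)$ with $\|X\mm A\|=1$ satisfies $\|X\mm B\|=1$.
\item A nonempty family of peak sets with the finite intersection property has nonempty intersection.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $P\le A$ and $P\le B$, then $P=P\mm P\le A\mm B\le I$. Conversely, if $\|A\mm B\|=1$, then $(1-w)A+wB$ has norm one by \eqref{E:am}. Its peak set $\pk(A)\cap\pk(B)$ is thus nonempty.

(b) Necessity follows from (a). Suppose that $P=P_\xi\in\pk(A)\setminus\pk(B)$. We have $\|(1-w)P+wB\|<1$. Otherwise there would be unit vectors $\eta_n$ with $\ip{\eta_n}{\xi}\to1$ and $\ip{B\eta_n}{\eta_n}\to1$, which gives $B\xi=\xi$. By \eqref{E:am} and Lemma \ref{L:inf}, some $X\in\PKat(P)$ satisfies $\|X\mm B\|<1$. For this $X$ we have $\|X\mm A\|=1$ by (a).

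(c) Let the sets be $\pk(A_j)$. The positive functionals on $\A$ of norm at most one form a weak$^*$ compact convex set. Its subsets $\{\omega:\omega(A_j)=1\}$ are closed faces with the finite intersection property. An extreme point of their intersection is a pure state, and the corresponding projection lies in every $\pk(A_j)$.
\end{proof}

\subsection{Preservers between rich sets}

We shall deduce Theorem \ref{T:main} from the following statement.

\begin{theorem}\label{T:rich}
Let $F(\A)$ and $F(\B)$ be rich sets in the $C^*$-algebras $\A$ and $\B$. Every surjective map $\phi:F(\A)\to F(\B)$ preserving the norm of $\mm$ extends to a Jordan $*$-isomorphism from $\A$ onto $\B$.
\end{theorem}

In the next two lemmas, $\phi$ is such a map. Putting $A=B$ in \eqref{E:pres} shows that $\phi$ preserves the norm.

\begin{lemma}\label{L:bij}
There is a bijection $P\mapsto P'$ from $\PP(\A)$ onto $\PP(\B)$ such that $\PKat(P)=\phi^{-1}(\PKat(P'))$. For $P,Q\in\PP(\A)$ and $A\in F(\A)$ we have
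\begin{equation}\label{E:transfer}
\|P'\mm\phi(A)\|=\|P\mm A\|,\qquad\|P'\mm Q'\|=\|P\mm Q\|.
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{L:peak}(b) and surjectivity,
\begin{equation}\label{E:incl}
\pk(A)\subset\pk(B)\iff\pk(\phi(A))\subset\pk(\phi(B)),\quad A,B\in F(\A).
\end{equation}
Let $X_1,\dots,X_n\in\PKat(P)$. Their average has norm one, so there is $Z\in F(\A)$ with $\pk(Z)=\bigcap_j\pk(X_j)$. Then $\|\phi(Z)\|=1$, and \eqref{E:incl} gives
\[
\emptyset\ne\pk(\phi(Z))\subset\bigcap_j\pk(\phi(X_j)).
\]
By Lemma \ref{L:peak}(c), there is $P'\in\PP(\B)$ with $\phi(\PKat(P))\subset\PKat(P')$. Since $\phi$ is onto, the same argument works in the opposite direction: for each $R\in\PP(\B)$ there is $R^\flat\in\PP(\A)$ with $\phi^{-1}(\PKat(R))\subset\PKat(R^\flat)$.

It follows that
\[
\PKat(P)\subset\phi^{-1}(\PKat(P'))\subset\PKat((P')^\flat)
\]
and $\PKat(R)\subset\PKat((R^\flat)')$. By the last part of Lemma \ref{L:inf}, $(P')^\flat=P$ and $(R^\flat)'=R$. This proves the first assertion. In particular, $\phi$ maps $\PKat(P)$ onto $\PKat(P')$, and \eqref{E:transfer} follows from Lemma \ref{L:inf}.
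\end{proof}

\begin{lemma}\label{L:tp}
We have $\tr P'Q'=\tr PQ$ for all $P,Q\in\PP(\A)$.
\end{lemma}

\begin{proof}
We may assume that $P\ne Q$. Suppose first that $\beta>0$, so that also $\alpha>0$. Since $\lambda(Q,P)=0$, Lemma \ref{L:rank1} gives $P\mm Q=\alpha P+\beta Q$. Hence
\[
\|P\mm Q\|=\frac{\alpha+\beta}2+\Big(\frac{(\alpha-\beta)^2}4+\alpha\beta\tr PQ\Big)^{1/2},
\]
and the assertion follows from \eqref{E:transfer}.

Now let $\beta=0$. For a positive contraction $X$ and a unit vector $\zeta$ put
\[
q_X(P_\zeta)=\lambda(X,P_\zeta)^{-1}-1=\int(t^{-1}-1)\,d\mu_{X,\zeta}(t).
\]
Since $\|R\mm X\|=f(\lambda(X,R))$, \eqref{E:transfer} gives $q_{\phi(X)}(R')=q_X(R)$ for all $X\in F(\A)$ and $R\in\PP(\A)$.

Write $P=P_\xi$, $Q=P_\eta$ and $\eta=\ip{\eta}{\xi}\xi+s\zeta$, where $\zeta\perp\xi$ is a unit vector and $s^2=1-\tr PQ>0$. Then $R=P_\zeta$ belongs to $\PP(\A)$. Every $X\in\PKat(P)$ fixes $\xi$, so $q_X(Q)=s^2q_X(R)$. Consequently,
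\begin{equation}\label{E:q}
q_Y(Q')=s^2q_Y(R'),\quad Y\in\PKat(P').
\end{equation}

Let $V=P'\vee Q'\vee R'$. By transitivity, choose $B\in\B_{+,1}$ with $BV=(P'+V)/2$. Then $q_B(S)=1-\tr P'S$ for every minimal projection $S\le V$. By richness, there are $Y_\epsilon\in\PKat(P')$ with $B\le Y_\epsilon\le B+\epsilon I$, and then $q_{Y_\epsilon}(S)\to q_B(S)$ as $\epsilon\downarrow0$. So \eqref{E:q} yields
\[
1-\tr P'Q'=s^2(1-\tr P'R')\le1-\tr PQ .
\]
Interchanging the roles of $\A$ and $\B$ gives the reverse inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:rich}]
Two minimal projections of $\M$ lie in the same factor $B(H_i)$ if and only if some minimal projection is orthogonal to neither of them. By Lemma \ref{L:tp}, we can therefore write $\N=\prod_iB(K_i)$ in such a way that $P\mapsto P'$ maps the rank one projections on $H_i$ onto those on $K_i$.

Wigner's theorem states that a bijection between the sets of rank one projections on two Hilbert spaces which preserves $\tr PQ$ has the form $P\mapsto UPU^{-1}$, with $U$ unitary or antiunitary; see, e.g., \cite{Ge}. Let $U_i:H_i\to K_i$ be the operators so obtained. Define $\Theta:\M\to\N$ on $B(H_i)$ by $T\mapsto U_iTU_i^{-1}$ if $U_i$ is unitary, and by $T\mapsto U_iT^*U_i^{-1}$ otherwise. Then $\Theta$ is an isometric Jordan $*$-isomorphism which preserves means, and $\Theta(P)=P'$.

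For $A\in F(\A)$, \eqref{E:transfer} gives
\[
\|P'\mm\phi(A)\|=\|P\mm A\|=\|P'\mm\Theta(A)\|,\quad P\in\PP(\A).
\]
By Proposition \ref{P:key}, $\phi(A)=\Theta(A)$. Thus $\Theta(F(\A))=F(\B)$. A rich set spans a dense subspace, so $\Theta(\A)=\B$. The restriction of $\Theta$ to $\A$ is the required extension.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
A Jordan $*$-isomorphism extends to a unital one when units are adjoined. It is isometric, and it preserves the products $ABA$ and the continuous functional calculus of self-adjoint elements. By \eqref{E:def} and \eqref{E:norm}, it preserves the norm of $\mm$.

For the converse, cases (b) and (d) are contained in Theorem \ref{T:rich}. In cases (a) and (c), fix $r>0$. Since $\phi$ preserves the norm, $A\mapsto\phi(rA)/r$ maps the contractions in the domain of $\phi$ onto the contractions in its range. These sets are rich, and the new map again satisfies \eqref{E:pres}. So there is a Jordan $*$-isomorphism $J_r$ with $\phi(A)=J_r(A)$ whenever $\|A\|\le r$. Any two of the linear maps $J_r$ agree on a set spanning $\A$, so they all coincide.
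\end{proof}

\section{Maps with dense domain and dense range}\label{S:3}

In this section $\A$ and $\B$ are unital, except in the final example. Means may be formed in any fixed faithful unital representations; the atomic ones give \eqref{E:norm}. By \eqref{E:def}, the map $(X,A)\mapsto X\mm A$ on $\App\times\Ap$ takes values in $\A$, is independent of the representation, and is norm continuous. We also note that, for positive elements and $t>0$,
\begin{equation}\label{E:scale}
X\le tX'\ \text{ and }\ A\le tA'\quad\Longrightarrow\quad\|X\mm A\|\le t\|X'\mm A'\|.
\end{equation}
For $r>0$ and $A,B\in\Ap$, put $S_r(\A)=\{X\in\App:\|X\|=r\}$ and
\[
\Delta_r(A,B)=\sup_{X\in S_r(\A)}\big|\,\|X\mm A\|-\|X\mm B\|\,\big|.
\]

\begin{lemma}\label{L:unif}
Let $r>0$, and let $A,A_n,B_n\in\Ap$ have norm at most $r$.
\begin{enumerate}[(a)]
\item Every $X\in\Ap$ of norm $r$ satisfies $\|X\mm A\|\ge rf(\ell(A)/r)$. This bound is the infimum of $\|X\mm A\|$ over $X\in S_r(\A)$.
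\item If $\Delta_r(A_n,B_n)\to0$, then $\|A_n-B_n\|\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $r=1$.

(a) Write $\ell=\ell(A)$. We have $X\mm A\ge X\mm(\ell I)$. The right-hand side is the continuous nondecreasing function $t\mapsto t\mm\ell$ of $X$, so its norm is $f(\ell)$.

Some pure state takes the value $\ell$ at $A$. This gives $P\in\PP(\A)$ with $AP=\ell P$. By Lemma \ref{L:rank1}, in $\M$ we have $P\mm A=f(\ell)P+\beta A(I-P)$. The norm of this element is $f(\ell)$, because $f(\ell)\ge\alpha\ge\beta$. Now apply Lemma \ref{L:inf} to the rich set $S_1(\A)$.

(b) By Lemma \ref{L:inf} and Proposition \ref{P:key}, two positive contractions $A,B$ in any unital $C^*$-algebra are equal as soon as $\Delta_1(A,B)=0$.

Suppose that (b) fails. Passing to a subsequence, we may assume that $\inf_n\|A_n-B_n\|>0$. Let $\A_{\mathcal U}$ be the norm ultrapower of $\A$ along a free ultrafilter on $\mathbb N$. The sequences $(A_n)$ and $(B_n)$ represent distinct positive contractions $A,B\in\A_{\mathcal U}$. Every $X\in S_1(\A_{\mathcal U})$ is represented by a sequence $(X_n)$ with $\delta I\le X_n\le I$ for some $\delta>0$. After normalizing, we may take $X_n\in S_1(\A)$. By \eqref{E:def}, $X\mm A$ and $X\mm B$ are represented by $(X_n\mm A_n)$ and $(X_n\mm B_n)$. Hence $\Delta_1(A,B)=0$, a contradiction.
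\end{proof}

\begin{proof}[Proof of Theorem \ref{T:dense}]
Let $\Omega(\A)$ be $\App$ in the case of cones, and $\A_{+,1}^{-1}$ in the case of spheres. Define $\Omega(\B)$ similarly. In the first case, $r>0$ will be any bound for the norms of the elements under consideration. In the second case, $r=1$. As before, $\phi$ preserves the norm.

Given $Y\in S_r(\B)$, choose $X_k\in D(\A)$ with $\phi(X_k)\to Y$. Then $\|X_k\|\to r$. Put $X_k'=rX_k/\|X_k\|$ for large $k$. By continuity and \eqref{E:scale},
\begin{equation}\label{E:test}
\|Y\mm\phi(A)\|=\lim_k\|X_k\mm A\|=\lim_k\|X_k'\mm A\|,\quad A\in D(\A).
\end{equation}
With Lemma \ref{L:unif}(a), this gives $\ell(\phi(A))\ge\ell(A)$. The same argument applies with the roles of the algebras interchanged, starting from $X\in S_r(\A)$ and $X_k\to X$. Therefore
\[
\ell(\phi(A))=\ell(A),\quad A\in D(\A).
\]
In particular, the elements $X_k'$ in \eqref{E:test} eventually lie in $S_r(\A)$. Hence $\Delta_r(\phi(A),\phi(B))\le\Delta_r(A,B)$, and by symmetry
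\begin{equation}\label{E:Delta}
\Delta_r(\phi(A),\phi(B))=\Delta_r(A,B),\quad A,B\in D(\A).
\end{equation}

Suppose that $A_n,B_n\in D(\A)$ converge to the same element $A\in\Omega(\A)$. For large $n$ we have $A_n\le t_nB_n$ and $B_n\le t_nA_n$ with numbers $t_n\ge1$ tending to $1$. By \eqref{E:scale}, $\Delta_r(A_n,B_n)\le(t_n-1)r\to0$. By \eqref{E:Delta} and Lemma \ref{L:unif}(b), $\|\phi(A_n)-\phi(B_n)\|\to0$. It follows that $(\phi(A_n))$ is a Cauchy sequence whose limit $\psi(A)$ depends only on $A$.

Since $\phi$ preserves the norm and $\ell$, we have $\psi(A)\in\Omega(\B)$. The same reasoning shows that if $\phi(A_n)$ converges in $\Omega(\B)$, then $A_n$ converges in $\Omega(\A)$. Thus $\psi:\Omega(\A)\to\Omega(\B)$ is surjective. It agrees with $\phi$ on $D(\A)\cap\Omega(\A)$, and it preserves the norm of $\mm$ by continuity. By Theorem \ref{T:main}, $\psi$ extends to a Jordan $*$-isomorphism $J$.

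Finally, let $A\in D(\A)$ be arbitrary. For $X\in D(\A)\cap\Omega(\A)$ we have
\[
\|X\mm J^{-1}(\phi(A))\|=\|\phi(X)\mm\phi(A)\|=\|X\mm A\|.
\]
Such $X$ are dense in $\Omega(\A)$, so $\Delta_r(J^{-1}(\phi(A)),A)=0$. Lemma \ref{L:unif}(b) gives $\phi(A)=J(A)$.
\end{proof}

The unit cannot be omitted from Theorem \ref{T:dense}.

\begin{example}\label{Ex:compact}
Let $\A$ be the algebra of compact operators on a separable infinite dimensional Hilbert space $H$, so that $\M=B(H)$. Let $\mm$ be the geometric or the harmonic mean. Then $P\mm Q=P\wedge Q$ for all projections $P,Q$ on $H$; see \cite{KA}.

Take a dense sequence $(C_n)$ of finite rank elements of $\A_{+,1}$. Inductively choose unitaries $U_n$ with $\|U_n-I\|<1/n$ such that the range of $A_n=U_nC_nU_n^*$ meets the sum of the ranges of $A_1,\dots,A_{n-1}$ only in zero. To do so, rotate the range of $C_n$ slightly towards a subspace of the same dimension which is orthogonal to all the ranges involved.

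The set $D=\{A_n:n\in\mathbb N\}$ is dense in $\A_{+,1}$, which has no isolated points. Each $A_n$ is dominated by its range projection, so $A_n\mm A_k=0$ for $n\ne k$, while $\|A_n\mm A_n\|=1$. Thus every permutation of $D$ preserves the norm of $\mm$. The permutation which interchanges $A_1$ and $A_2$ and fixes all other elements is not even continuous.
\end{example}

In this example the domain is a proper subset of the sphere. We do not know whether, for nonunital algebras, a preserver with dense range defined on the whole cone or sphere must be surjective.

\end{document}
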